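\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE\bf Green-Schwarz Transformation of Double Field Theory for Open String}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct the double field theory of a bosonic D$p$-brane through first order in $\alpha'$. The metric, two-form, dilaton and embedding are arbitrary, and the gauge field strength is kept to all orders. The Dirac-Born-Infeld (DBI) action is not invariant under the $\alpha'$-deformed double Lorentz transformation. We cancel its variation by one $O(D,D)$ scalar. Among contractions of the generalized fluxes, this correction is unique up to field redefinitions. For $p\geq2$, a local correction exists if and only if the two deformation parameters are equal, which excludes the heterotic deformation. In the ordinary fields, the correction is a curvature coupling plus a Wess-Zumino-Witten functional of the gluing matrix. With no adjustable coefficient, it reproduces the known four-photon term, the known disk couplings of the massless closed string, and the shift $k\to k+2$ for the branes on $SU(2)$.
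\end{abstract}

\section{Introduction}
\label{s1}

Double field theory (DFT) \cite{DFT,flux} makes the T-duality of the closed string manifest. Its gauge symmetry also determines derivative corrections. Marqu\'es and N\'u\~nez found a two-parameter Green-Schwarz deformation of the double Lorentz transformation which fixes the four-derivative actions of the bosonic and heterotic strings \cite{MN}. For the closed string, this approach has since been taken to higher orders \cite{HW,boot}.

The open string is less developed. Ma studied the gauge transformation of the DBI theory in the double formulation and obtained the $F$-bracket, from which he concluded that the gauge field breaks the $O(D,D)$ structure \cite{Ma}. On the other hand, a D-brane can be described covariantly by a maximal null subspace of the double tangent space \cite{null,MS}. Asakawa, Sasa and Watamura expressed the DBI action through the generalized metric on this subspace \cite{ASW}. A double DBI action on a constant background was given in \cite{ADKL}, and covariant Wess-Zumino terms in \cite{BKMR}. All of these actions are of leading order in $\alpha'$.

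Parts of the first correction to the bosonic D-brane are known by other methods. The four-photon term was found in \cite{AT}. Andreev extended it to all orders in the field strength in flat space, with two coefficients left free \cite{And}. Also in flat space, T-duality has led to a non-covariant all-order proposal \cite{Gar} and to covariant couplings of up to eight fields \cite{KG}. The couplings of two closed string fields were obtained in \cite{CLR,GGHJ}; see also \cite{HG}. A constant $B$-field was studied in \cite{AAGG}, and parallelizable backgrounds in \cite{BCS}. We know of no earlier action that covers a general background and a general field strength together, and of no $O(D,D)$ covariant form of the correction.

We obtain such an action from the gauge transformation. It is
\begin{equation}
S=-T_p\int d^{p+1}\sigma\ \mu\,\Big(1-\frac{\alpha'}{8}W\Big),
\end{equation}
where $\mu$ is the DBI density and $W$ is the flux scalar (\ref{W}). We prove three statements, each to first order in $\alpha'$.
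\begin{enumerate}
\item The action is invariant under $O(D,D)$ and under the deformed gauge transformation of the bosonic string, for every $p$.
\item If the two deformation parameters differ and $p\geq2$, no local correction makes the DBI action invariant.
\item Any other invariant correction built by contracting generalized fluxes and their flat derivatives differs from $W$ by total derivatives and field redefinitions.
\end{enumerate}
The result in the ordinary fields is (\ref{final}). No open string amplitude enters its derivation, so the known amplitudes give independent tests.

Sec.~\ref{s2} recalls the deformed gauge transformation, and Sec.~\ref{s3} recalls the leading D-brane theory. The three statements are proved in Sec.~\ref{s4}. In Sec.~\ref{s5} we pass to the ordinary fields and compare with string theory. Sec.~\ref{s6} contains the conclusion.

\section{Review of the Gauge Transformation of the Double Field Theory at Order $\alpha'$}
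\label{s2}

This section fixes our conventions for the flux formulation \cite{flux} and states the result of \cite{MN} that we use.

\subsection{Basics}

The indices $M,N,\dots$ are ordinary target indices, and $A,B,\dots$ are double indices. Flat indices $a,b,\dots$ take $D$ values and are always contracted with the Minkowski metric $\eta_{ab}$. We impose the strong constraint. For component calculations we solve it by $\tilde\partial^M=0$, so that a double vector is a vector plus a one-form. The pairing and the $D$-bracket are
\begin{equation}
(U,V)\equiv\tfrac12\eta_{AB}U^AV^B,\qquad
[U,V]^A\equiv U^B\partial_BV^A-V^B\partial_BU^A+V^B\partial^AU_B .
\end{equation}
For a function $\chi$, with $U(\chi)\equiv U^A\partial_A\chi$, they obey
\begin{align}
([\chi U,V],V')&=\chi([U,V],V')-V(\chi)(U,V')+V'(\chi)(U,V),\nonumber\\
([U,\chi V],V')&=\chi([U,V],V')+U(\chi)(V,V').
\label{leib}
\end{align}

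The fields are the dilaton $e^{-2d}=\sqrt{-\det g}\,e^{-2\phi}$ and the frame
\begin{equation}
E_a=e_a+(B+g)e_a,\qquad \bar E_a=\bar e_a+(B-g)\bar e_a .
\label{frame}
\end{equation}
Here $e_a$ and $\bar e_a$ are two orthonormal frames of $g$, and $(Be)_M=B_{MN}e^N$. Thus $(E_a,E_b)=-(\bar E_a,\bar E_b)=\eta_{ab}$ and $(E_a,\bar E_b)=0$. The flat derivatives are $D_a=E_a^A\partial_A$ and $\bar D_a=\bar E_a^A\partial_A$. On frame vectors, $([U,V],V')$ is totally antisymmetric. The generalized fluxes are
\begin{align}
\omega_{abc}&=([\bar E_a,E_b],E_c),& f_{abc}&=([E_a,E_b],E_c),& v_a&=\partial_AE^A_a-2D_ad,\nonumber\\
\bar\omega_{abc}&=-([E_a,\bar E_b],\bar E_c),& \bar f_{abc}&=-([\bar E_a,\bar E_b],\bar E_c),& \bar v_a&=\partial_A\bar E^A_a-2\bar D_ad .
\end{align}
They are scalars under $O(D,D)$ and under generalized diffeomorphisms. We also use the traces $u_b=\omega^a{}_{ab}$ and $\bar u_b=\bar\omega^a{}_{ab}$. The strong constraint gives
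\begin{equation}
[\bar D_a,\bar D_b]=\bar f_{ab}{}^c\bar D_c-\bar\omega^c{}_{ab}D_c .
\label{comm}
\end{equation}

We regard $\omega_a$ and $\bar\omega_a$ as antisymmetric matrices in their last two indices, and write $C\cdot C'\equiv C_{ab}C'^{ab}=-\tr CC'$. For matrix-valued forms, the dot includes the wedge product. Let $H=dB$ and $g(\nabla^\pm_XY,Y')=g(\nabla_XY,Y')\pm\frac12H(X,Y,Y')$. Then
\begin{equation}
\omega_a=\bar e_a^Mw_M,\quad \bar\omega_a=e_a^M\bar w_M,\qquad
w_{Mbc}=g(\nabla^-_Me_b,e_c),\quad \bar w_{Mbc}=g(\nabla^+_M\bar e_b,\bar e_c).
\label{spin}
\end{equation}

The closed string equations of motion are $\cR=0$ and $\cR_{ab}=0$. By the Bianchi identities, each of these covariant objects has two expressions in terms of fluxes \cite{flux,HW}. We need only their derivative terms. Up to non-zero constant factors,
\begin{align}
\cR&\ \propto\ D^av_a+\cdots\ \propto\ \bar D^a\bar v_a+\cdots,\nonumber\\
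\cR_{ab}&\ \propto\ \bar D_bv_a-D^c\omega_{bac}+\cdots\ \propto\ D_a\bar v_b-\bar D^c\bar\omega_{abc}+\cdots,
\label{ricci}
\end{align}
where the dots are quadratic in the fluxes.

\subsection{Gauge Transformation}

Any variation of the frame that preserves the pairings has the form
\begin{equation}
\delta E_a=\Lambda_a{}^bE_b+\Sigma_{ab}\bar E^b,\qquad
\delta\bar E_b=\bar\Lambda_b{}^c\bar E_c+\Sigma_{ab}E^a,
\label{var}
\end{equation}
with antisymmetric $\Lambda$ and $\bar\Lambda$. Pairing the variation of $E_a$ in (\ref{frame}) with $\bar E_b$ shows that $\cE\equiv g+B$ changes by
\begin{equation}
\delta\cE_{MN}=-2\Sigma_{ab}\,\bar e^b_M\,e^a_N .
\label{dE}
\end{equation}
A generalized diffeomorphism acts by $\delta E_a=[\xi,E_a]$, $\delta\bar E_a=[\xi,\bar E_a]$ and $\delta d=\xi^A\partial_Ad-\frac12\partial_A\xi^A$. The deformed double Lorentz transformation of \cite{MN} is (\ref{var}) with $\delta d=0$ and
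\begin{equation}
\Sigma_{ab}=\kappa\,D_a\Lambda\cdot\omega_b+\bar\kappa\,\bar D_b\bar\Lambda\cdot\bar\omega_a .
\label{GS}
\end{equation}
In components,
\begin{equation}
\delta\cE_{MN}=-2\kappa\,w_M\cdot\partial_N\Lambda-2\bar\kappa\,\partial_M\bar\Lambda\cdot\bar w_N .
\label{GS2}
\end{equation}
The constants $\kappa$ and $\bar\kappa$ are $-1/4$ times the two parameters of \cite{MN}. The invariant closed string Lagrangian contains $R+\frac12(\kappa+\bar\kappa)R_{MNPQ}R^{MNPQ}$. The bosonic string has
\begin{equation}
\kappa=\bar\kappa=\frac{\alpha'}{4}.
\end{equation}
One constant vanishes for the heterotic string, and both vanish for the type II strings. We drop terms of order $\alpha'^2$ throughout.

Let $\Delta$ denote the part of an undeformed Lorentz variation that contains derivatives of the parameters. From (\ref{leib}),
\begin{align}
\Delta\omega_a&=\bar D_a\Lambda,&\Delta f_{abc}&=3D_{[a}\Lambda_{bc]},&\Delta v_a&=D^b\Lambda_{ab},\nonumber\\
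\Delta\bar\omega_a&=D_a\bar\Lambda,&\Delta\bar f_{abc}&=3\bar D_{[a}\bar\Lambda_{bc]},&\Delta\bar v_a&=\bar D^b\bar\Lambda_{ab}.
\label{Dflux}
\end{align}

\section{Review of the D-brane Theory}
\label{s3}

A D$p$-brane has a world-volume $\cN$, an embedding $X^M(\sigma)$ and a gauge field with $F=dA$. We absorb $2\pi\alpha'$ in $A$ and set the tachyons to zero. Greek indices are parallel to $\cN$, and $i,j,k$ are transversal. With the induced metric $\gamma$, the DBI action is
\begin{equation}
S_0=-T_p\int d^{p+1}\sigma\,\mu,\qquad
\mu=e^{-\phi}\sqrt{-\det(\gamma+\cF)},\qquad \cF=X^*B-F .
\end{equation}
We assume that $\gamma$ is Lorentzian and $\det(\gamma+\cF)<0$. A generalized diffeomorphism with vector part $\epsilon$ and one-form part $\lambda$ acts on the brane by
\begin{equation}
\delta X^M=-\epsilon^M,\qquad \delta A=X^*\lambda .
\label{dbrane}
\end{equation}
Together with the transformation of the background, this leaves $\gamma$, $\cF$ and the pull-back of every scalar unchanged.

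The brane defines a $D$-dimensional null subspace $L$ of the double tangent space at each point of $\cN$ \cite{null}. It consists of the sums $Y+\zeta$ in which the vector $Y$ is tangent to $\cN$ and the one-form obeys $X^*\zeta=FY$. In the static gauge $X^i=\Phi^i(x^\alpha)$, a basis $U_r$ of $L$ is
\begin{equation}
U_\alpha=\partial_\alpha+\partial_\alpha\Phi^i\partial_i+F_{\beta\alpha}dx^\beta,\qquad U^i=dx^i-d\Phi^i .
\label{basis}
\end{equation}
The norm of $Y+\zeta$ in the generalized metric ${\cal H}$ is $|Y|^2+|\zeta-BY|^2$. In the matrix ${\cal H}(U_r,U_s)$, the block of the $U^i$ has determinant $\det\gamma/\det g$. Its Schur complement is $(\gamma-\cF)\gamma^{-1}(\gamma+\cF)$. This gives the formula of \cite{ASW},
\begin{equation}
\mu\,\delta_\cN=e^{-d}\,\big|\det{\cal H}(U_r,U_s)\big|^{1/4}\,\delta_\cN,\qquad
\delta_\cN\equiv\prod_i\delta(x^i-\Phi^i).
\label{ASW}
\end{equation}
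Under a change of the basis $U_r$, the factor $\delta_\cN$ on the right is rescaled by $|\det|^{-1/2}$, so that the product is unchanged.

The right-hand side is invariant when a constant $O(D,D)$ element rotates $\partial_A$, the frame and the $U_r$, with $d$ and $\delta_\cN$ treated as scalars. This is the meaning of $O(D,D)$ invariance in this paper. It allows the dimension of the brane to change. For example, let $y$ be an isometry along $\cN$. The exchange $\partial_y\leftrightarrow dy$ maps $U_y=\partial_y+dA_y$ to $d(y+A_y)$. It turns (\ref{basis}) into the basis of a D$(p-1)$-brane with $\Phi^y=-A_y$, smeared along $y$.

\section{Double Field Theory of the D-brane at Order $\alpha'$}
\label{s4}

We first adapt the frame to the brane and compute the variation of $\mu$. We then construct the action, show that $\kappa=\bar\kappa$ is necessary, and prove uniqueness.

\subsection{Set-Ups and Notations}

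Split $(\gamma-\cF)^{-1}$ into its symmetric part $G^{\alpha\beta}$ and antisymmetric part $\theta^{\alpha\beta}$. These are the open string variables of \cite{SW}. The gluing matrix is
\begin{equation}
O^{MN}=2\,\partial_\alpha X^M\partial_\beta X^N(G^{\alpha\beta}+\theta^{\alpha\beta})-g^{MN}.
\label{O}
\end{equation}
The map $O^M{}_N$ equals $-1$ on normal vectors and $(\gamma-\cF)^{-1}(\gamma+\cF)$ on tangent vectors. It is therefore an isometry, and we can rotate $\bar e_a$ so that $\bar e_a=Oe_a$ on $\cN$.

With this choice, $Y=e_a+\bar e_a$ is tangent, and the pull-back of $g(e_a-\bar e_a)$ is $-\cF Y$. By (\ref{frame}), the choice has the $O(D,D)$ covariant form
\begin{equation}
L=\operatorname{span}\{E_a+\bar E_a\}\quad\text{on }\cN .
\label{adapt}
\end{equation}
We call such a frame adapted and use it from now on. In it, $O^{MN}=\bar e_a^Me^{aN}$, and the derivatives
\begin{equation}
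\ell_a\equiv D_a+\bar D_a
\end{equation}
are tangent to $\cN$.

The condition (\ref{adapt}) is a partial gauge choice. The remaining parameters satisfy $\Lambda=\bar\Lambda$ on $\cN$ and are independent elsewhere. Hence barred and unbarred indices may be contracted on $\cN$. Since $\ell_a(\Lambda-\bar\Lambda)=0$ there, we have
\begin{equation}
\bar D_a\Lambda-D_a\bar\Lambda=\bar D_a\bar\Lambda-D_a\Lambda\quad\text{on }\cN .
\label{key}
\end{equation}
The deformation (\ref{GS}) violates (\ref{adapt}) at order $\alpha'$. A further rotation with a parameter of order $\alpha'$ restores it. That rotation changes $\mu$, and any term of order $\alpha'$, only at order $\alpha'^2$, so we can ignore it.

We introduce the combinations
\begin{align}
t_{abc}&=f_{abc}+3\omega_{[abc]},& m_a&=\tfrac12(v_a-u_a)+\tfrac12(\bar v_a-\bar u_a),\nonumber\\
\bar t_{abc}&=\bar f_{abc}+3\bar\omega_{[abc]},& K_a&=\tfrac12(v_a-u_a)-\tfrac12(\bar v_a-\bar u_a).
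\end{align}
On $\cN$, equation (\ref{Dflux}) gives
\begin{equation}
\Delta t_{abc}=3\ell_{[a}\Lambda_{bc]},\qquad \Delta m_a=\ell^b\Lambda_{ab},\qquad \Delta K_a=0 .
\label{Dt}
\end{equation}

The difference $t_{abc}-\bar t_{abc}$ equals $([E_a+\bar E_a,E_b+\bar E_b],E_c+\bar E_c)$. For three double vectors that lie in $L$ along $\cN$, such an expression is linear over functions and independent of their extensions. This follows from (\ref{leib}), because $L$ is null and its vector parts are tangent. On the basis (\ref{basis}), the expression vanishes by $dF=0$. Therefore
\begin{equation}
t_{abc}=\bar t_{abc}\quad\text{on }\cN .
\label{tt}
\end{equation}

\subsection{Gauge Transformation}

Let us vary the background at fixed $X$ and $A$. From $e^{-\phi}=e^{-d}(-\det g)^{-1/4}$, (\ref{O}) and (\ref{dE}),
\begin{equation}
\delta\ln\mu=-\delta d+\tfrac14O^{MN}\delta\cE_{MN}=-\delta d-\tfrac12\Sigma_a{}^a .
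\label{dmu}
\end{equation}

For a generalized diffeomorphism, $\Sigma_a{}^a=-([\xi,E_a],\bar E^a)$. Equation (\ref{leib}) gives
\begin{equation}
([\chi E_b,E_a],\bar E^a)=\bar D_b\chi-u_b\chi,\qquad
([\chi\bar E_b,E_a],\bar E^a)=D_b\chi-\bar u_b\chi .
\end{equation}
The corresponding values of $-2\delta d$ are $(D_b+v_b)\chi$ and $(\bar D_b+\bar v_b)\chi$. For $\xi=\chi^a(E_a+\bar E_a)+\psi^a(E_a-\bar E_a)$, we obtain
\begin{equation}
\delta\ln\mu=(\ell_a+m_a)\chi^a+K_a\psi^a .
\end{equation}
This variation is cancelled by (\ref{dbrane}). If $\psi^a=0$, then $\xi\in L$, and (\ref{dbrane}) is a reparametrization combined with a $U(1)$ transformation. Thus we have the rule of integration by parts
\begin{equation}
\int d^{p+1}\sigma\,\mu\,(\ell_a+m_a)\chi^a=0 .
\label{parts}
\end{equation}
Every variation of $X$ and $A$ has the form (\ref{dbrane}). The DBI equations of motion for both fields are therefore
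\begin{equation}
K_a=0 .
\end{equation}

For the deformed Lorentz transformation, (\ref{GS}) and (\ref{dmu}) give
\begin{equation}
\delta\ln\mu=-\frac\kappa2\,\omega^a\cdot D_a\Lambda-\frac{\bar\kappa}2\,\bar\omega^a\cdot\bar D_a\bar\Lambda .
\label{anom}
\end{equation}
This is the variation that a correction has to cancel.

\subsection{Action}

Consider the matrix
\begin{equation}
\Theta_{ab}=\bar D_a\omega_b-\bar D_b\omega_a-[\omega_a,\omega_b]-\bar f_{ab}{}^c\omega_c .
\label{Theta}
\end{equation}
Such curvature-like objects are familiar from the closed string, where they fail to be covariant \cite{HW}. We compute the failure. The full undeformed variation of $\omega_a$ is $\bar D_a\Lambda+[\Lambda,\omega_a]+\bar\Lambda_a{}^c\omega_c$. Hence
\begin{align}
\Delta\big(2\bar D_{[a}\omega_{b]}\big)&=[\bar D_a,\bar D_b]\Lambda+2[\bar D_{[a}\Lambda,\omega_{b]}]+2\bar D_{[a}\bar\Lambda_{b]}{}^c\,\omega_c,\nonumber\\
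\Delta[\omega_a,\omega_b]&=2[\bar D_{[a}\Lambda,\omega_{b]}],\nonumber\\
\Delta\big(\bar f_{ab}{}^c\omega_c\big)&=\bar f_{ab}{}^c\bar D_c\Lambda+\big(2\bar D_{[a}\bar\Lambda_{b]}{}^c+\bar D^c\bar\Lambda_{ab}\big)\omega_c .
\end{align}
We subtract the last two lines from the first and use (\ref{comm}):
\begin{equation}
\Delta\Theta_{ab}=-\bar\omega^c{}_{ab}\,D_c\Lambda-\bar D^c\bar\Lambda_{ab}\,\omega_c .
\end{equation}
On the brane we may contract $a,b$ with the two matrix indices. This gives
\begin{equation}
\delta\,\Theta_{ab}{}^{ab}=-\bar\omega^a\cdot D_a\Lambda-\omega^a\cdot\bar D_a\bar\Lambda .
\label{dTheta}
\end{equation}
Compared with (\ref{anom}), the two connections are interchanged. The identity (\ref{key}) allows us to exchange them back, since it implies
\begin{equation}
\delta\Big[\tfrac12(\omega_a-\bar\omega_a)\cdot(\omega^a-\bar\omega^a)\Big]
=(\omega^a-\bar\omega^a)\cdot(\bar D_a\bar\Lambda-D_a\Lambda).
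\label{dsq}
\end{equation}
We therefore define
\begin{align}
W&\equiv\Theta_{ab}{}^{ab}+\tfrac12(\omega_a-\bar\omega_a)\cdot(\omega^a-\bar\omega^a)\nonumber\\
&=-2\bar D^au_a+u^au_a+\omega_{abc}\omega^{bca}-\bar f_{abc}\omega^{abc}
+\tfrac12(\omega-\bar\omega)_{abc}(\omega-\bar\omega)^{abc}.
\label{W}
\end{align}
The sum of (\ref{dTheta}) and (\ref{dsq}) is
\begin{equation}
\delta W=-\omega^a\cdot D_a\Lambda-\bar\omega^a\cdot\bar D_a\bar\Lambda .
\end{equation}
For $\kappa=\bar\kappa$, equation (\ref{anom}) now reads $\delta\ln\mu=\frac\kappa2\delta W$. The action
\begin{equation}
\boxed{\ S=-T_p\int d^{p+1}\sigma\ \mu\,\Big(1-\frac\kappa2W\Big)\ }
\label{action}
\end{equation}
is thus invariant under the deformed Lorentz transformation. We used neither an equation of motion nor an integration by parts.

A change in the extension of the frame away from $\cN$ is one of these Lorentz transformations. Invariance under generalized diffeomorphisms and $O(D,D)$ holds because $W$ is built from fluxes, (\ref{adapt}) is covariant, and $\mu$ has the form (\ref{ASW}). This proves the first statement.

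\subsection{Bracket and Anomaly}

For a space-filling brane in the static gauge, (\ref{dbrane}) becomes $\delta A=\lambda+\cL_\epsilon A$. These transformations close on the $F$-bracket, which differs from the $C$-bracket by an exact one-form \cite{Ma}. An exact one-form acts as a $U(1)$ transformation and leaves $L$ fixed. On the variables of (\ref{action}), the two brackets act identically.

At order $\alpha'$, the commutator of two Lorentz transformations contains a one-form parameter proportional to \cite{MN}
\begin{equation}
\kappa\,\Lambda_{[1}\cdot d\Lambda_{2]}-\bar\kappa\,\bar\Lambda_{[1}\cdot d\bar\Lambda_{2]} .
\end{equation}
Its pull-back vanishes for $\kappa=\bar\kappa$, in agreement with $A$ being inert under Lorentz transformations. For $\kappa\neq\bar\kappa$, the pull-back is in general not closed.

We now show that this case cannot be repaired when $p\geq2$. We allow any local term $S_1$ of order $\alpha'$ without explicit coordinate dependence, whether or not it is $O(D,D)$ invariant. We also allow any local Lorentz variations of $X$ and $A$ of order $\alpha'$.

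Take flat space with $B=0$ and a constant dilaton. Take a static flat brane whose only flux is a constant $\cF_{12}\neq0$, so that $\theta^{12}\neq0$. Compactify $x^3,\dots,x^p$ on a torus. Starting from a constant adapted frame, rotate both $e_a$ and $\bar e_a$ by $V(x^0,x^1,x^2)\in SO(3)$. We choose $V$ to equal the identity outside a compact set and to have non-zero winding number. Then
\begin{equation}
w=\bar w=dV\,V^{-1},\qquad \partial_Mw_N-\partial_Nw_M=[w_M,w_N].
\label{flat}
\end{equation}

Now choose $\Lambda=\bar\Lambda=w_0$. At zeroth order, this acts on every field of the configuration as $\partial_0$, so $\delta S_1=0$. The brane solves the DBI equations, so the variations of $X$ and $A$ do not contribute either. By (\ref{GS2}) and (\ref{dmu}), what remains is
\begin{equation}
\delta(S_0+S_1)=\frac{T_p\mu}{2}\int d^{p+1}\sigma\ O^{MN}\big(\kappa\,w_M\cdot\partial_Nw_0+\bar\kappa\,\partial_Mw_0\cdot w_N\big).
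\end{equation}
The symmetric part of $O^{MN}$ drops out, because (\ref{flat}) gives $w_{(M}\cdot\partial_{N)}w_0=\frac12\partial_0(w_M\cdot w_N)$. We integrate the antisymmetric part by parts and find
\begin{equation}
\delta(S_0+S_1)=T_p\,\mu\,\theta^{12}\,(\kappa-\bar\kappa)\int d^{p+1}\sigma\ w_0\cdot[w_1,w_2].
\end{equation}
The integral is a non-zero multiple of the winding number of $V$. Invariance therefore requires $\kappa=\bar\kappa$, which proves the second statement. It agrees with the absence of ordinary D-branes in the heterotic string.

\subsection{Uniqueness}

We consider corrections $\int\mu P$, where $P$ is a linear combination of products of two fluxes and of first flat derivatives of a flux. All indices are contracted with $\eta_{ab}$. The coefficients are constant and, as T-duality requires, independent of $p$. We assume $D\geq5$.

The difference of two corrections that cancel (\ref{anom}) is invariant under the undeformed Lorentz transformation. We show that every such invariant is
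\begin{equation}
P=c\,K^aK_a+c'\,\cR_a{}^a+c''\,\cR
\label{unique}
\end{equation}
up to total derivatives.

There are eight derivative terms, obtained by contracting $D^a$ or $\bar D^a$ with $v_a$, $\bar v_a$, $u_a$ or $\bar u_a$. Modulo terms quadratic in the fluxes, (\ref{parts}) replaces $\bar D^a$ by $-D^a$. The four expressions for $\cR$ and $\cR_a{}^a$ in (\ref{ricci}) then contain, up to signs,
\begin{equation}
D^av_a,\qquad D^a\bar v_a,\qquad D^a(v_a+u_a),\qquad D^a(\bar v_a+\bar u_a).
\end{equation}
These are independent. After subtracting multiples of $\cR$ and $\cR_a{}^a$, we may thus assume that $P$ is quadratic in the fluxes. By (\ref{tt}), it is a quadratic form in $\omega$, $\bar\omega$, $t$, $m$ and $K$.

We test this form on a flat D1-brane at $x^i=0$, with $\cF=0$, a flat metric and constant $e_a$, $\bar e_a$. There are at least three transversal directions. Rotate the two frames by $\exp(-x^iy_i)$ and $\exp(x^i\bar y_i)$, where $y_i(x^\alpha)$ and $\bar y_i(x^\alpha)$ are arbitrary antisymmetric matrices of compact support. On $\cN$, this shifts $\omega_i$ by $y_i$ and $\bar\omega_i$ by $\bar y_i$. It leaves $t$, $m$ and $K$ fixed.

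First start from vanishing fluxes. The part of $P$ that is quadratic in $(\omega,\bar\omega)$ must then vanish on all tensors with three transversal indices. For two tensors $y$ and $y'$, antisymmetric in their last two indices, the possible contractions are
\begin{equation}
y_{abc}\,y'^{abc},\qquad y_{abc}\,y'^{bca},\qquad y^a{}_{ab}\,y'_c{}^{cb}.
\end{equation}
They are independent symmetric bilinear forms in three or more dimensions. Hence this part of $P$ is zero.

The terms linear in $\omega$ are $t^{abc}\omega_{abc}$, $K^au_a$ and $m^au_a$. A constant $H_{ijk}$ gives $t_{ijk}=H_{ijk}$. A linear dilaton gives $K_i=-2\partial_id$ and $m_\alpha=-2\partial_\alpha d$. We can turn on these three quantities one at a time, and invariance under the shift $y_i$ removes the three terms. The shift $\bar y_i$ does the same for $\bar\omega$. We are left with
\begin{equation}
P=c\,K^aK_a+c_1\,t^{abc}t_{abc}+c_2\,m^am_a+c_3\,m^aK_a .
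\end{equation}

Finally, rotate both frames of the flux-free background by $\exp\Lambda(x^\alpha)$, and expand $\int\mu P$ to second order using (\ref{Dt}). If only $\Lambda_{ij}$ is non-zero, we get a non-zero multiple of $c_1\int\partial_\alpha\Lambda_{ij}\partial^\alpha\Lambda^{ij}$, so $c_1=0$. If only $\Lambda_{i1}$ is non-zero, we then get $4c_2\int(\partial_1\Lambda_{i1})^2$, so $c_2=0$. For a dilaton $d=x^ih_i(x^\alpha)$, the first-order variation is $-4c_3\int h^i\partial_1\Lambda_{i1}$, so $c_3=0$. This establishes (\ref{unique}).

The term $K^aK_a$ is removed by redefining the brane fields through (\ref{dbrane}) with $\psi^a\propto\alpha'K^a$. By (\ref{dmu}), the other two terms are removed by $\Sigma_{ab}\propto\alpha'\cR_{ab}$ and $\delta d\propto\alpha'\cR$. These last redefinitions change the closed string action only by squares of its equations of motion. The third statement follows. For $\kappa=\bar\kappa=0$, it also shows that the type II DBI action has no non-trivial correction of this kind at order $\alpha'$.

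\section{Action in the Ordinary Fields}
\label{s5}

We now rewrite (\ref{action}) in Lorentz invariant fields and test it in three ways. In this section $\kappa=\bar\kappa=\alpha'/4$.

\subsection{Field Redefinition}

The antisymmetric part of (\ref{GS2}) is $\delta B=\kappa(d\Lambda\cdot w-d\bar\Lambda\cdot\bar w)$. We define
\begin{equation}
\hat g_{MN}=g_{MN}+\kappa(w_M\cdot w_N+\bar w_M\cdot\bar w_N),\qquad
\check B=B+\kappa\,w\cdot\bar w,\qquad
e^{-2d}=\sqrt{-\det\hat g}\,e^{-2\hat\phi}.
\label{redef}
\end{equation}
The fields $\hat g$ and $\hat\phi$ are invariant under all Lorentz transformations, and $\check B$ is invariant when $\Lambda=\bar\Lambda$ everywhere. The ordinary two-form $\hat B$ is the value of $\check B$ in the gauge $\bar e_a=e_a$.

Let $Z=\bar w-w$. In an adapted frame,
\begin{equation}
Z_{\alpha ab}=g\big((\nabla^+_\alpha O-O\nabla^-_\alpha)e_a,\,Oe_b\big),
\end{equation}
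so $Z$ is the covariant derivative of the gluing matrix. The curvature forms are $r=dw-w\wedge w$ and $\bar r=d\bar w-\bar w\wedge\bar w$. We write $r_{MNab}=-R^-_{MNPQ}e_a^Pe_b^Q$, where
\begin{equation}
R^-_{MNPQ}=R_{MNPQ}+\nabla_{[M}H_{N]PQ}
+\tfrac14\big(H_{NPR}H_{MQ}{}^R-H_{MPR}H_{NQ}{}^R\big)
\label{Rminus}
\end{equation}
and $R=R_{MN}{}^{MN}$.

Substituting (\ref{spin}) and (\ref{comm}) in (\ref{Theta}) gives $\Theta_{ab}=r(\bar e_a,\bar e_b)-\bar w^M{}_{ab}\,w_M$. Hence
\begin{equation}
W=-O^{MP}O^{NQ}R^-_{MNPQ}+\tfrac12Z_M\cdot Z^M-O^{MN}w_M\cdot\bar w_N .
\end{equation}
Let $\check\mu$ be the DBI density of $\hat g$, $\check B$ and $\hat\phi$. By (\ref{dmu}),
\begin{equation}
\mu=\check\mu\Big[1-\frac\kappa4O^{MN}\big(w_M\cdot w_N+\bar w_M\cdot\bar w_N+w_M\cdot\bar w_N-w_N\cdot\bar w_M\big)\Big].
\end{equation}
In (\ref{action}), the connections combine into $-\frac\kappa4(g^{MN}+O^{MN})Z_M\cdot Z_N$. Equation (\ref{O}) then removes all normal components of $Z$:
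\begin{equation}
\mu\Big(1-\frac\kappa2W\Big)=\check\mu\Big[1+\frac\kappa2\big(O^{MP}O^{NQ}R^-_{MNPQ}-G^{\alpha\beta}Z_\alpha\cdot Z_\beta\big)\Big].
\label{mid}
\end{equation}

It remains to relate $\check B$ in the adapted frame to $\hat B$. This needs a finite Green-Schwarz transformation, which is known to produce a Wess-Zumino-Witten term \cite{finite}. Choose $e_a=(e_\alpha,e_i)$ tangent and normal to $\cN$, and proceed from $\bar e_a=e_a$ in two steps.

The first step is the constant reflection $\bar e_i\to-\bar e_i$. It leaves $B$ fixed and reverses $\bar w_{\alpha i}$. Define the one-forms $\Omega_{\alpha i}=g(\nabla e_\alpha,e_i)$ and $H_{\alpha i}=H(\,\cdot\,,e_\alpha,e_i)$ on $\cN$. The first is the second fundamental form. Before the reflection, $w_{\alpha i}=\Omega_{\alpha i}-\frac12H_{\alpha i}$ and $\bar w_{\alpha i}=\Omega_{\alpha i}+\frac12H_{\alpha i}$. Thus $X^*\check B$ changes by $-4\kappa\,\Omega_{\alpha i}\wedge H^{\alpha i}$.

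The second step is the path $\bar e_a=O_\tau e_a$ for $0\leq\tau\leq1$, where $O_\tau$ is (\ref{O}) with $\cF$ replaced by $\tau\cF$. The path is regular. Indeed, $\gamma^{-1}\cF$ has at most one pair of non-zero real eigenvalues, and $\det(\gamma+\cF)<0$ places them in $(-1,1)$. Define $\Lambda_\tau$ by $\partial_\tau\bar e_a=(\Lambda_\tau)_a{}^b\bar e_b$. Then
\begin{align}
\kappa^{-1}\partial_\tau\check B&=-d\Lambda_\tau\cdot(w+\bar w_\tau)+w\cdot[\Lambda_\tau,\bar w_\tau]\nonumber\\
&=\Lambda_\tau\cdot(r+\bar r_\tau+Z_\tau\wedge Z_\tau)-d\big[\Lambda_\tau\cdot(w+\bar w_\tau)\big],
\end{align}
where we used $w\cdot[\Lambda,\bar w]=-\Lambda\cdot(w\wedge\bar w+\bar w\wedge w)$. We absorb the exact term in the choice of gauge for $\hat B$, or equivalently in $A$. This leaves $X^*\check B-F=\hat\cF+\kappa b$, where $\hat\cF=X^*\hat B-F$ and
\begin{equation}
b=-4\,\Omega_{\alpha i}\wedge H^{\alpha i}+\int_0^1d\tau\ \Lambda_\tau\cdot(r+\bar r_\tau+Z_\tau\wedge Z_\tau).
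\label{b}
\end{equation}
This is a local two-form on $\cN$, and it does not depend on the frame $e_a$.

We insert it in (\ref{mid}) and drop the hats. The result is
\begin{equation}
\boxed{
\begin{aligned}
S=-T_p\int d^{p+1}\sigma\ &e^{-\phi}\sqrt{-\det(\gamma+\cF)}\\
&\times\Big[1+\frac{\alpha'}{8}\Big(O^{MP}O^{NQ}R^-_{MNPQ}-G^{\alpha\beta}Z_\alpha\cdot Z_\beta+\theta^{\alpha\beta}b_{\alpha\beta}\Big)\Big].
\end{aligned}}
\label{final}
\end{equation}
The last two terms are the kinetic and Wess-Zumino terms of the gluing matrix. The two-form $b$ is not rational in $\cF$. For example, at $H=0$ its curvature part is $-4\operatorname{artanh}(\cF)\cdot r$.

\subsection{Gauge Field Couplings}

Consider a space-filling brane in flat space. Then $Z=-2(1+\cF)^{-1}(d\cF)(1-\cF)^{-1}$, where $d$ acts on the matrix entries. With $G_\tau=(1-\tau^2\cF^2)^{-1}$ and $G=G_1$,
\begin{align}
Z_a\cdot Z_b&=-4\tr(G\,\partial_a\cF\,G\,\partial_b\cF),\nonumber\\
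b_{ab}&=8\int_0^1d\tau\,\tau^2\tr\big(G_\tau\cF\,[G_\tau\partial_a\cF,G_\tau\partial_b\cF]\big).
\end{align}
In this subsection we write all indices down. The quadratic part of the correction is proportional to $(\partial_a\cF_{ab})^2$ up to a total derivative. We remove it by a multiple of $K^aK_a$, which changes the quartic terms only by terms containing $\partial_a\cF_{ab}$. The symbol $\simeq$ means equality up to such terms and total derivatives.

Let $Q=\cF^2$ and
\begin{align}
I_1&=\tr Q\,\tr(\partial_a\cF\partial_a\cF),& I_2&=\tr(Q\,\partial_a\cF\partial_a\cF),\nonumber\\
I_3&=Q_{ab}\tr(\partial_a\cF\partial_b\cF),& J&=\cF_{ab}\tr(\cF\partial_a\cF\partial_b\cF).
\end{align}
The quartic correction to $\sqrt{-\det(\eta+\cF)}$ in (\ref{final}) is
\begin{equation}
\cL_4=\frac{\alpha'}4\Big(-\frac12I_1+4I_2+2I_3+\frac83J\Big).
\label{L4}
\end{equation}

We reduce $J$ with the Bianchi identity. For antisymmetric $C$, it gives $C_{ab}\partial_a\cF_{bc}=-\frac12C_{ab}\partial_c\cF_{ab}$. It also gives
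\begin{equation}
Y\equiv Q_{am}\partial_c\cF_{mn}\partial_n\cF_{ca}=I_2-\tfrac12I_3,\qquad
\partial_nQ_{cn}\simeq\tfrac14\partial_c\tr Q,
\end{equation}
and $J=-J_1-J_2$, where
\begin{equation}
J_1=\cF_{mn}\cF_{ab}\,\partial_b\cF_{cm}\,\partial_n\cF_{ca},\qquad
J_2=\cF_{mn}\cF_{ab}\,\partial_c\cF_{mb}\,\partial_n\cF_{ca}.
\end{equation}
In $J_2$ we integrate $\partial_c$ by parts. In $J_1$ we integrate $\partial_b$ and then $\partial_n$ by parts. This gives
\begin{align}
J_2&\simeq Y+\tfrac12I_3=I_2,\nonumber\\
J_1&\simeq-\cF_{cm}\cF_{ab}\,\partial_b\cF_{mn}\,\partial_n\cF_{ca}-Q_{cn}\cF_{ab}\,\partial_b\partial_n\cF_{ca}\nonumber\\
&\simeq\big(Y+\tfrac12I_3\big)+\big(\tfrac1{16}(\partial_c\tr Q)^2+\tfrac12I_3\big).
\end{align}
Since $(\partial_c\tr Q)^2\simeq-2I_1$, we get $J\simeq\frac18I_1-2I_2-\frac12I_3$. Therefore
\begin{equation}
\cL_4\simeq-\frac{\alpha'}{24}\,(I_1+8I_2-4I_3).
\end{equation}
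For $2\pi\alpha'=1$, the prefactor is $-1/48\pi$. This is the result of Andreev and Tseytlin \cite{AT}, as quoted in Eq.~(23) of \cite{And}, including its normalization. The agreement requires the Wess-Zumino term $J$.

\subsection{Closed String Couplings}

Next take any $p$ and any background, with $\cF=0$ on $\cN$. Then $O$ is the reflection in $\cN$, and $\theta=0$. The components of $Z$ are
\begin{equation}
Z_{\alpha\beta\gamma}=H_{\alpha\beta\gamma},\qquad Z_{\alpha\beta i}=-2\Omega_{\alpha\beta i},\qquad Z_{\alpha ij}=H_{\alpha ij}.
\end{equation}
Let $h_0$, $h_1$, $h_2$, $h_3$ be the squares of $H_{\alpha\beta\gamma}$, $H_{\alpha\beta i}$, $H_{\alpha ij}$, $H_{ijk}$, so that $H^2=h_0+3h_1+3h_2+h_3$. Here $h_0=0$ because $X^*H=d\cF$, but we keep it for later use. Let $\Omega^2=\Omega_{\alpha\beta i}\Omega^{\alpha\beta i}$ and $\Omega_i=\Omega^\alpha{}_{\alpha i}$. The bracket in (\ref{final}) becomes $1+\frac{\alpha'}2\cL$, with
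\begin{equation}
\cL=R_{\alpha\beta}{}^{\alpha\beta}-R_\alpha{}^\alpha+\tfrac14R-2\Omega^2+\tfrac1{16}(-5h_0+h_1-3h_2-h_3).
\end{equation}
All curvatures here are those of the target space.

The known action is Eq.~(1.15) of \cite{GGHJ}, which extends \cite{CLR} and agrees with the disk amplitudes. After use of the Gauss equation, it reads in the same normalization
\begin{equation}
\cL_{\rm disk}=R_{\alpha\beta}{}^{\alpha\beta}+2\Omega_i\Omega^i-2\Omega^2+2\Omega^i\partial_i\phi+(\partial\phi)^2-\tfrac18(h_0+h_1+h_2)+\tfrac1{24}h_3 .
\end{equation}
The leading closed string equations set to zero
\begin{equation}
\beta_{MN}=R_{MN}+2\nabla_M\nabla_N\phi-\tfrac14H_{MPQ}H_N{}^{PQ},\qquad
\cR=R+4\nabla^2\phi-4(\partial\phi)^2-\tfrac1{12}H^2 .
\end{equation}
Let $\tilde\nabla$ be the connection of $\gamma$. The parallel trace of $\nabla_M\nabla_N\phi$ is $\tilde\nabla^2\phi-\Omega^i\partial_i\phi$, and that of $H_{MPQ}H_N{}^{PQ}$ is $h_0+2h_1+h_2$. Substitution gives
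\begin{equation}
\cL-\cL_{\rm disk}=-\tfrac12O^{MN}\beta_{MN}-\tfrac14\cR-2(\Omega_i+\partial_i\phi)^2
+2e^{\phi}\tilde\nabla^\alpha\big(e^{-\phi}\partial_\alpha\phi\big)-\tfrac13h_0 .
\label{diff}
\end{equation}
The first three terms are the three ambiguities in (\ref{unique}), and the fourth is a total derivative. The two actions are thus equivalent at $\cF=0$.

To test the coefficient of $h_0$, we restore $\cF$ and work to second order around a flat brane in flat space. The matrix $O^{\alpha\beta}$ gains $2\cF^{\alpha\beta}$, and $Z_{\alpha\beta\gamma}$ gains $-2\partial_\alpha\cF_{\beta\gamma}$. By (\ref{Rminus}), $\cL$ gains
\begin{equation}
H^{\alpha\beta\gamma}\partial_\alpha\cF_{\beta\gamma}-(\partial_\alpha\cF_{\beta\gamma})^2-\cF^{\beta\gamma}\partial^\alpha H_{\alpha\beta\gamma}+\tfrac12\cF^{\beta\gamma}\partial^MH_{M\beta\gamma}.
\end{equation}
Up to total derivatives, this equals $\frac13h_0-2(\partial^\alpha\cF_{\alpha\beta})^2+\frac12\cF^{\beta\gamma}\partial^MH_{M\beta\gamma}$. The first term cancels the last term of (\ref{diff}). The other two are the square of the gauge field equation and a multiple of the $B$-field equation. Hence every coupling in $\cL_{\rm disk}$ is reproduced.

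\subsection{Branes on $SU(2)$}

The last test involves all orders in $\cF$, and we return to the fields of (\ref{action}). Take a three-sphere of radius $\rho$ with $H=(2/\rho)\,{\rm vol}$, times a spectator space. Choose $e_a$ and $-\bar e_a$ to be the left- and right-invariant frames. With the appropriate orientation, they are parallel for $\nabla^-$ and $\nabla^+$, so $\omega=\bar\omega=0$. The closed string correction of \cite{MN} is at least quadratic in these fluxes, so the sphere is not corrected in these variables.

This frame is adapted to the symmetric branes on the conjugacy classes, and $W=0$. Their masses are therefore given by the DBI calculation of \cite{BDS}. For $n$ units of flux, it gives
\begin{equation}
M_n\propto\sin\frac{\pi n}{k'},\qquad k'=\frac1{4\pi^2\alpha'}\int dB=\frac{\rho^2}{\alpha'} .
\end{equation}

The level $k$ is instead the flux of the ordinary field $\hat B$. To compare the two, let ${\rm CS}(w)=w\cdot dw-\frac23w\cdot(w\wedge w)$. Since $\delta\,{\rm CS}(w)=d\Lambda\cdot dw$, the three-form
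\begin{equation}
dB+\kappa\,{\rm CS}(w)-\kappa\,{\rm CS}(\bar w)
\end{equation}
is Lorentz invariant. In the adapted frame it equals $dB$. In the gauge $\bar e_a=e_a$, we have $w=0$, the two-form is $\hat B$, and $\bar w_{Mab}=H_{Mab}$ is flat. Thus ${\rm CS}(\bar w)=-\frac13\tr\bar w^3=-2(2/\rho)^3\,{\rm vol}$, and
\begin{equation}
k'=k+\frac{1}{4\pi^2\alpha'}\cdot\frac{\alpha'}{4}\cdot\frac{16}{\rho^3}\cdot2\pi^2\rho^3=k+2 .
\end{equation}
This agrees with the exact boundary state result $M_n\propto\sin\big(\pi n/(k+2)\big)$ \cite{BDS}.

\section{Conclusion}
\label{s6}

The gauge field of the open string is compatible with the $O(D,D)$ structure through first order in $\alpha'$. The deformed gauge transformation forces a correction to the DBI action and determines it. The result is (\ref{action}) in the double formulation and (\ref{final}) in the ordinary fields. The exact term in the $F$-bracket causes no obstruction. An obstruction does arise at order $\alpha'$, and it is proportional to $\kappa-\bar\kappa$.

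Invariance, the obstruction, and uniqueness within the stated class have been derived above. To identify (\ref{final}) with the full disk effective action at this order, one must assume that the disk action admits a flux formulation of this class, as the sphere action does. We have not derived that assumption from the worldsheet. The three tests in Sec.~\ref{s5} support it. The couplings of more fields, including the non-rational terms in (\ref{b}), are predictions.

We have treated one brane with the tachyons set to zero. Two natural extensions are coincident branes and the next order in $\alpha'$. The type II DBI action is corrected at order $\alpha'^2$ although $\kappa=\bar\kappa=0$, so that case calls for a new invariant on the world-volume.

\end{document}
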